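# Optimal Frequency Sensing with a Parametric Resonator at Finite Kerr Nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parametrically driven Kerr resonator has been shown experimentally to estimate its frequency with a precision quadratic in the system size $L$, the inverse Kerr strength. Photon loss limits any such sensor to $4nT/\kappa_{\rm lost}$, where $n$ is the photon number, $T$ the duration and $\kappa_{\rm lost}$ the undetected loss rate. The protocols known to reach this limit neglect the Kerr term, which dominates at large $n$. Here, we show that the limit is attained with the Kerr term treated exactly. Modulated one- and two-photon drives and homodyne detection saturate it as $n\to\infty$, for every Kerr strength, every duration and every detection efficiency between zero and one. The precision is therefore unbounded at fixed $L$. We also prove that a fixed two-photon pump alone gives at most linear scaling at large $L$, whereas two constant drives give quadratic scaling for all $L$.

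## I. Introduction

Near a phase transition, a system responds strongly to small changes of its parameters. Critical quantum sensors exploit this response, and finite-component transitions make it available in a single nonlinear mode [1,2]. Beaulieu *et al.* [3] built such a sensor from a two-photon driven superconducting Kerr resonator. They reported a frequency-estimation precision growing as $L^2$ when the nonlinearity is scaled as $U=\tilde U/L$, over the range $0.66\le L\le1.64$.

When some photons escape undetected, the precision of any strategy is at most linear in time and in photon number [4,5]. This bound is attained by an ideally detected linear resonator [5] and by the output of a parametric oscillator near threshold [6]. Górecki *et al.* [7] recently showed that the parametric oscillator approaches it even with a noisy detector.

These results set $U=0$. At fixed $U$, this approximation fails as the photon number grows, because the Kerr term converts amplitude noise into frequency noise. The same conversion is familiar from nanomechanics, where special operating points mitigate it [8]. For finite $U$ and ideal detection, Zhang *et al.* [9] computed information rates numerically at the critical point. Their fits give $L^{0.96}$ for homodyne detection and $L^{1.45}$ for the quantum Fisher information. To our knowledge, it has remained open whether a given Kerr resonator can reach the loss bound at large photon number.

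Work on bosonic control supplies the tools for this question. A two-photon drive can remove the squeezing term of a displaced Kerr resonator, leaving a cubic interaction [10,11]. Displacement and squeezing turn the Kerr term into a cubic phase gate [12]. Second-order processes can cancel a Kerr shift, given a driven ancilla [13] or a native cubic nonlinearity [14]. We combine these ideas with average Hamiltonian theory [15]. Sensing adds a specific difficulty: the nonlinearity must be cancelled while the signal is kept, and with negligible extra photons and noise.

In this article, we prove that this can be done with the drive lines already present in the device of Ref. [3]. We first show that two constant drives give a quadratic law valid for every $L$. We then construct a drive cycle that attains the loss bound, including its prefactor, at any fixed $L$. All results are analytical.

## II. Device and model

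We consider the resonator of Ref. [3] with both its one-photon and its two-photon drive switched on. With $\hbar=1$,

$$
H=[\delta(t)+\theta]\,a^\dagger a+\frac U2a^{\dagger2}a^2+\Big[\frac{G(t)}2a^{\dagger2}+F(t)a^\dagger+{\rm h.c.}\Big].\tag{1}
$$

Here $\theta$ is the unknown frequency shift and $U\ne0$ is fixed and known. The detuning $\delta(t)$ is set by chirping the drives and the local oscillator together. The state obeys

$$
\dot\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho,\qquad \mathcal D[a]\rho=a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}.\tag{2}
$$

A fraction $0<\eta<1$ of the emission reaches a homodyne detector, whose record is [16]

$$
dY=\sqrt{\eta\kappa}\,\langle i(a^\dagger-a)\rangle_{\rm cond}\,dt+dW.\tag{3}
$$

For this record, white amplifier noise is equivalent to a smaller $\eta$.

The undetected loss rate is $(1-\eta)\kappa$. The bound of Refs. [4,5] states that any protocol of duration $T$, with arbitrary controls, ancillas and measurements, has quantum Fisher information

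$$
I_\theta\le\frac{4}{(1-\eta)\kappa}\int_0^T\langle a^\dagger a\rangle\,dt.\tag{4}
$$

As in Refs. [5–7], the resources are $T$ and the mean intracavity photon number.

It is convenient to follow a prescribed amplitude, $a=\alpha(t)+c$. For any functions $\Delta,g,f$, choose

$$
\begin{aligned}
\delta&=\Delta-2U|\alpha|^2,\qquad G=g-U\alpha^2,\\
F&=f+i\dot\alpha+\tfrac{i\kappa}2\alpha-\delta\alpha-U|\alpha|^2\alpha-G\alpha^*.
\end{aligned}\tag{5}
$$

Substitution in Eq. (2) gives, exactly, the dissipator $\kappa\mathcal D[c]$ and the Hamiltonian

$$
\Delta c^\dagger c+\Big[\frac g2c^{\dagger2}+fc^\dagger+\alpha c^\dagger(\theta+Uc^\dagger c)+{\rm h.c.}\Big]+\frac U2c^{\dagger2}c^2+\theta c^\dagger c.\tag{6}
$$

The drives thus control every linear and quadratic term. The obstacle is the combination $\theta+Uc^\dagger c$, through which fluctuations imitate the signal.

## III. Scaling towards the thermodynamic limit

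Consider first the protocol of Ref. [3], with $F=0$, constant $\delta$ and $G$, and an initially empty resonator. Appendix A shows that

$$
I_\theta\le\frac{8T}{(1-\eta)\kappa}\Big(1+\frac{|\delta+\theta|+|G|}{|U|}\Big).\tag{7}
$$

For $U=\tilde U/L$, with the other parameters and $T$ fixed, this is linear in $L$. The observed quadratic law therefore cannot continue to large $L$, whatever measurement is made on the detected field.

A second drive, together with a pump that grows with $L$, changes the situation. Take

$$
\delta=-2Un,\qquad G=-Un,\qquad F=(2Un+i\kappa/2)\sqrt n.\tag{8}
$$

**Result 1.** *With these drives, the coherent state $|\sqrt n\rangle$ is stationary at $\theta=0$. Start in this state, and let $n=\kappa^2/4U^2$ and $\kappa T\ge4$. For a suitable local-oscillator phase, the integrated current $Y_T$ has precision*

$$
\mathcal P\equiv\frac{(\partial_\theta\langle Y_T\rangle)^2}{{\rm Var}\,Y_T}\bigg|_{\theta=0}\ge\frac{\eta\kappa T}{U^2}\Big(1-\frac4{\kappa T}\Big)^2.\tag{9}
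$$

This is the error-propagation precision used in Ref. [3], applied to the homodyne current. Equation (9), proved in Appendix A, is proportional to $L^2$ and involves no expansion in $U$. It holds at fixed $T$ and for every $\eta$. It still ties the precision to $L$, a restriction that we remove next.

## IV. Enhanced sensing

**Result 2.** *Fix $U\neq0$, $\kappa>0$, $0<\eta<1$, $T>0$, $\varepsilon>0$ and $R>0$. For all sufficiently large $n$ there are smooth, predetermined drives with $\delta,G=O(n)$ and $F=O(n^{3/2})$, and an estimator $\hat\theta$ based on the record (3), with the following property. Starting from the vacuum, for every $|\theta|\le R/\sqrt n$,*

$$
\frac1T\int_0^T\langle a^\dagger a\rangle\,dt\le n,\qquad
\mathbb E(\hat\theta-\theta)^2\le(1+\varepsilon)\frac{(1-\eta)\kappa}{4nT}.\tag{10}
$$

The time $T$ includes preparation and readout. Since $R$ is arbitrary, the window can span any fixed number of error bars.

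The constant in Eq. (10) is optimal. Apply the van Trees inequality [17] with a squared-cosine prior on the window, whose Fisher information is $\pi^2n/R^2$. By Eq. (4), every protocol with the same photon budget satisfies

$$
\sup_{|\theta|\le R/\sqrt n}\mathbb E(\hat\theta-\theta)^2\ge\frac1n\Big[\frac{4T}{(1-\eta)\kappa}+\frac{\pi^2}{R^2}\Big]^{-1}.\tag{11}
$$

The two bounds meet as $R\to\infty$ and $\varepsilon\to0$.

To describe the protocol, we pass to the displaced and squeezed frame

$$
a=\sqrt n\,z+c,\qquad c=b\cosh r+e^{2i\varphi}b^\dagger\sinh r,\qquad b=\frac{x+ip}{\sqrt2}.\tag{12}
$$

The functions $z$ and $re^{2i\varphi}$ are periodic in the fast time $\tau=\nu_0nt$, where $\nu_0$ is a constant fixed below. With $u=\sqrt n\,\theta$, the drives are chosen so that the Hamiltonian in this frame is

$$
H'=U\sqrt n\,H_3+UH_4+uH_1+H_\gamma+\frac u{\sqrt n}c^\dagger c.\tag{13}
$$

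Here

$$
H_1=z^*c+zc^*,\qquad H_3=(z^*c+zc^*)|c|^2,\qquad H_4=\tfrac12|c|^4,
$$

and polynomials written with $c^*$ or $b^*$ stand for Weyl-ordered operators. The term $H_\gamma=\frac12[\gamma(t)-\kappa/2](xp+px)$ is a slowly varying parametric pump.

Displacements alone cannot average out the nonlinearity. For $r=0$, the averages of $H_3$ and of the signal $H_1$ vanish together. Moreover, $H_4$ has a positive symbol in every Gaussian frame, so it never averages to zero. Our cycle handles these problems with three kinds of slots.

1. **Sensing.** For most of the period, $z\simeq1$ and $r=0$.
2. **Cubic correction.** The mode is briefly squeezed by a factor $s\gg1$ along three directions, and displaced. The cubic term grows as $s^3$, the loss noise as $s^2$ and the signal as $s$. A time fraction of order $s^{-3}$ therefore cancels the cubic term, while adding only $O(1/s)$ noise.
3. **Quartic correction.** The amplitude $z$ runs through a short loop. At second order, $H_3$ then generates a Kerr term whose sign depends on the orientation of the loop. One value of $\nu_0$ makes it cancel the average of $H_4$.

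Both cancellations are exact at finite $s$ (Appendix B). As $n\to\infty$, the dynamics converges to that of the linear sensor

$$
\dot\rho=-i[\sqrt2\sigma ux+H_\gamma,\rho]+\kappa(1+m)\mathcal D[b]\rho+\kappa m\mathcal D[b^\dagger]\rho,\tag{14}
$$

with $\sigma=1-O(1/s)$ and $m=O(1/s)$. Appendix C proves this convergence for the measured statistic, bounds the photon number and derives Eq. (10).

### Connecting criticality and enhanced sensing

In Eq. (14), the quadrature $p$ relaxes at the rate $\gamma$, so the parametric threshold lies at $\gamma=0$. Except near the ends of the run, the protocol can be operated at $\gamma\simeq\eta\kappa$. A noisier detector thus requires operation closer to the critical point.

The reason is visible in the Langevin equations for $s\to\infty$. At $\gamma=\eta\kappa$, and after subtracting the known offset from $Y$, they give

$$
d\big(p+\sqrt{\eta\kappa/2}\,Y\big)=-\sqrt{2n}\,\theta\,dt+\sqrt{(1-\eta)\kappa/2}\;dW_{\rm lost}.\tag{15}
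$$

The noise of the detected channel cancels, and the remaining noise is that of Eq. (4). This is the internal-squeezing mechanism known from linear interferometers [18]. The modulation makes it available in a resonator whose Kerr shift $|U|n$ exceeds the linewidth by an arbitrary factor.

## V. Discussion and conclusion

The optimal precision per photon of a lossy Kerr resonator tends to $4T/[(1-\eta)\kappa]$, independently of $U$. The system size $L$ therefore sets no limit on the precision of the model of Ref. [3]. Compared with Refs. [6,7], the bound is reached without a Gaussian approximation and without a long-time limit. If the port coupling can be reduced, $(1-\eta)\kappa$ approaches the intrinsic loss rate, and the limit of Ref. [7] is recovered at finite $U$. The precision remains linear in $n$, as Eq. (4) requires.

Result 1 holds at finite parameters but is local in $\theta$. Result 2 is asymptotic, and we have not estimated the photon number at which a given $\varepsilon$ is reached. Both need stronger drives than a fixed pump. They also assume Eqs. (1) and (2), which omit dephasing, drive noise, higher nonlinearities and counter-rotating terms. In addition, a miscalibration $\Delta U$ shifts the estimate by about $n\Delta U$. These effects will set the useful range of $n$ in a real circuit, and Eq. (8) is the natural first experimental test.

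## Appendix A: Constant drives

The Kerr term commutes with $a^\dagger a$, and all other terms are at most quadratic. Hence all photon-number moments remain finite at finite times, which justifies the moment equations used here and in Appendix C. We use $\mathcal D^\dagger[a](a^{\dagger k}a^l)=-\frac{k+l}2a^{\dagger k}a^l$.

### 1. Two-photon pump alone

For $F=0$ and constant drives,

$$
\frac{d\langle H\rangle}{dt}=-\kappa\langle H\rangle-\frac{\kappa U}2\langle a^{\dagger2}a^2\rangle.
$$

Starting from the vacuum, we therefore have $\langle H\rangle/U\le0$ at all times.

Let $\beta=\langle a^{\dagger2}a^2\rangle^{1/2}$ and $\Lambda=2(|\delta+\theta|+|G|)/|U|$. The Cauchy–Schwarz inequality gives $|\langle a^2\rangle|\le\beta$ and $\langle a^\dagger a\rangle\le\beta+1$. The inequality $\langle H\rangle/U\le0$ then implies $\beta^2\le\Lambda(\beta+1)$, so $\beta\le\Lambda+1$. Hence $\langle a^\dagger a\rangle\le\Lambda+2$, and Eq. (4) gives Eq. (7).

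### 2. Proof of Result 1

Equation (8) is Eq. (5) with $\alpha=\sqrt n$ and $\Delta=g=f=0$. At $\theta=0$, the Hamiltonian (6) is

$$
H_0=U\sqrt n\,(c^{\dagger2}c+c^\dagger c^2)+\tfrac U2c^{\dagger2}c^2.
$$

Both $H_0$ and $c$ annihilate the vacuum $|0\rangle$ of $c$. This state is thus stationary, the record is a constant plus white noise, and ${\rm Var}\,Y_T=T$.

Define $M=iH_0+\frac\kappa2c^\dagger c$ on the span of $|1\rangle,|2\rangle,\dots$. Differentiating the master equation at $\theta=0$ gives $\partial_\theta\rho=|\psi\rangle\langle0|+{\rm h.c.}$, where $\dot\psi=-M\psi-i\sqrt n|1\rangle$ and $\psi(0)=0$. Therefore

$$
\partial_\theta\langle c\rangle=-i\sqrt n\,\langle1|M^{-1}(1-e^{-Mt})|1\rangle.\tag{A1}
$$

Since ${\rm Re}\,M\ge\kappa/2$, we have $\|M^{-1}e^{-Mt}\|\le(2/\kappa)e^{-\kappa t/2}$.

Let $M_2$ be the compression of $M$ to the span of $|2\rangle,|3\rangle,\dots$. Then ${\rm Re}\,M_2\ge\kappa$, so $\|M_2^{-1}\|\le1/\kappa$. The state $|1\rangle$ couples only to $|2\rangle$, with $M_{12}=M_{21}=iU\sqrt{2n}$. The Schur complement formula gives

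$$
\langle1|M^{-1}|1\rangle=\Big[\frac\kappa2+2U^2n\langle2|M_2^{-1}|2\rangle\Big]^{-1}.\tag{A2}
$$

For $n=\kappa^2/4U^2$, the modulus of this quantity is at least $1/\kappa$. Align the local oscillator with the time integral of Eq. (A1). Then

$$
|\partial_\theta\langle Y_T\rangle|\ge2\sqrt{\eta\kappa n}\,\Big(\frac T\kappa-\frac4{\kappa^2}\Big),
$$

which proves Eq. (9).

## Appendix B: Implementation of the drive cycle

### 1. Definition

Fix $s\ge2$ and set

$$
\ell=\frac{16(1-1/s)}{3(3s^3+s^{-1})},\qquad\varphi_j=\frac{2\pi j}3\quad(j=0,1,2).\tag{B1}
$$

In each of the following slots, $z$ and $r$ are smooth and vanish near the endpoints. Lengths refer to the fast time $\tau$.

- **Slot S**, of length $1$. Here $r=0$, $0\le z\le1$ and $\int z\,d\tau=1-1/s$.
- **Slots C$_j$**, each of length $\ell$. Here $\varphi=\varphi_j$ and $z=-e^{i\varphi_j}\cos\varphi_j\,h(\tau)$, with $0\le h\le1$ and $\int h\,d\tau=\ell/2$. The squeezing obeys $0\le r\le\ln s$ and equals $\ln s$ on the support of $h$. The profiles $h$ and $r$ are the same for all $j$.
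- **Slot Q**, of length $1/s$. Here $r=0$ and $z=dZ/d\tau$ with $|z|\le1$. The curve $Z$ starts and ends at $0$, and encloses a signed area $A=\frac12\oint{\rm Im}(Z^*dZ)$. It is oriented so that $UA>0$.

One period consists of the block S C$_0$C$_1$C$_2$, then its mirror image in time, then Q. Its length is $\tau_0=2+6\ell+1/s$. An overbar denotes the average over one period. By construction, $\overline{|z|^2}<1$.

Let $V(t)$ be the squeezing operator that maps $c$ to $b$ in Eq. (12). The drives follow from Eq. (5) with $\alpha=\sqrt n\,z$ and $f=U\alpha$, where $\Delta$ and $g$ are read off from

$$
(\Delta-U)c^\dagger c+\tfrac12(gc^{\dagger2}+{\rm h.c.})=VH_\gamma V^\dagger+i\dot VV^\dagger+{\rm const}.
$$

In this identity both sides are written in the displaced frame, with $H_\gamma$ built from the quadratures of $c$. The terms $f=U\alpha$ and $Uc^\dagger c$ convert normal ordering into Weyl ordering. Since Weyl symbols transform by substitution under Gaussian unitaries, we obtain Eq. (13), with dissipator $\kappa\mathcal D[c]$. Each time derivative contributes at most a factor $O(n)$, so

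$$
\delta,G=O(n),\quad F=O(n^{3/2}),\quad\dot\delta,\dot G=O(n^2),\quad\dot F=O(n^{5/2}).\tag{B2}
$$

### 2. Cancellation of the cubic term

Slot S contributes $\int H_3\,d\tau=\sqrt2(1-1/s)\,x|b|^2$.

Let $x_j=x\cos\varphi_j+p\sin\varphi_j$. On the support of $h$ in slot C$_j$,

$$
H_1=-\sqrt2\,h\,s\cos\varphi_j\,x_j,\qquad|c|^2=\tfrac12(s^2-s^{-2})x_j^2+s^{-2}|b|^2.
$$

Direct summation gives

$$
\sum_j\cos\varphi_j\,x_j=\tfrac32x,\qquad\sum_j\cos\varphi_j\,x_j^3=\tfrac94x|b|^2.
$$

The three slots together therefore contribute

$$
\int H_3\,d\tau=-\sqrt2\,\frac{3\ell}{16}(3s^3+s^{-1})\,x|b|^2.
$$

By Eq. (B1), this cancels slot S. The same holds in the mirror block, and Q contributes zero because $\int z\,d\tau=0$. Hence $\overline{H_3}=0$, and $J(\tau)=\int_0^\tau H_3\,d\tau'$ is periodic.

### 3. Cancellation of the quartic term

Appendix C shows that $H_3$ acts at second order through

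$$
H^{(2)}=-\frac{iU^2}{2\nu_0}\,\overline{[H_3,J]}.\tag{B3}
$$

On the first block and its mirror image, $H_3$ is even and $J$ is odd about the midpoint. These blocks do not contribute to Eq. (B3).

In slot Q, we have $H_3=zB^\dagger+z^*B$ and $J=ZB^\dagger+Z^*B$. Here $B=(b^\dagger b+1)b$ is the operator with Weyl symbol $b^*b^2$. With $\hat N=b^\dagger b$, the symbol $|b|^4$ stands for $\hat N^2+\hat N+\frac12$, so

$$
[B,B^\dagger]=(\hat N+1)^3-\hat N^3=3|b|^4-\tfrac12.
$$

Now $[H_3,J]=(z^*Z-zZ^*)[B,B^\dagger]$ and $\int(z^*Z-zZ^*)\,d\tau=-4iA$. Up to a constant,

$$
H^{(2)}=-\frac{6U^2A}{\nu_0\tau_0}|b|^4.\tag{B4}
$$

Next, $|c|^2=\cosh2r\,|b|^2+\sinh2r\,{\rm Re}(e^{-2i\varphi}b^2)$, and $\sum_je^{2i\varphi_j}=\sum_je^{4i\varphi_j}=0$. It follows that

$$
\overline{H_4}=\frac q2|b|^4,\qquad q=\overline{\cosh^22r+\tfrac12\sinh^22r}.
$$

The choice

$$
\nu_0=\frac{12UA}{q\tau_0}>0\tag{B5}
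$$

makes $U\overline{H_4}+H^{(2)}$ a constant.

### 4. Signal and noise

The same sums over $j$ give

$$
\overline{H_1}=\sqrt2\sigma x,\qquad\overline c=\mu b,\qquad\overline{\mathcal D[c]}=(1+m)\mathcal D[b]+m\mathcal D[b^\dagger],\tag{B6}
$$

where

$$
\sigma=\frac{2(1-1/s)-3\ell s/2}{\tau_0},\qquad\mu=\overline{\cosh r},\qquad m=\overline{\sinh^2r}.
$$

Because $\ell=O(s^{-3})$ and $e^r\le s$, we have $\sigma=1-O(1/s)$, $\mu=1+O(s^{-2})$ and $m=O(1/s)$.

## Appendix C: Precision calculation

Throughout this appendix, $s$ is fixed while $n\to\infty$. All estimates are uniform in $|u|\le R$ and $0\le t\le T$.

### 1. Averaging with error control

For a smooth weight $w(t)$, consider the statistic

$$
S=\int_0^Tw\,\big(dY-2\sqrt{\eta\kappa n}\,{\rm Im}\,z\,dt\big).
$$

Its characteristic function is $\mathbb Ee^{ikS}={\rm Tr}\,\varrho(T)$, where $\varrho(0)=|0\rangle\langle0|$ and

$$
\dot\varrho=-i[H',\varrho]+\kappa\mathcal D[c]\varrho+kw\sqrt{\eta\kappa}\,(c\varrho-\varrho c^\dagger)-\tfrac12k^2w^2\varrho.\tag{C1}
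$$

This follows from Itô's rule applied to the linear stochastic master equation [16]. The propagator of Eq. (C1) is a contraction in trace norm. Indeed, it consists of the joint unitary evolution with the output field, multiplication by a unitary field operator, and a partial trace. For $k=0$, $\varrho$ is the physical state in the frame (12).

Write the generator as $\sqrt n\,\mathcal A(\tau)+\mathcal B(t,\tau)+n^{-1/2}\mathcal C(\tau)$, with

$$
\mathcal A=-iU[H_3,\cdot\,],\qquad\mathcal C=-iu[c^\dagger c,\cdot\,].
$$

Set $\mathcal K=-i(U/\nu_0)[J,\cdot\,]$, so that $\mathcal A=\nu_0\partial_\tau\mathcal K$. The anticommutator $\mathcal{AK}+\mathcal{KA}=\nu_0\partial_\tau(\mathcal K^2)$ has zero average. Hence

$$
\overline{\mathcal{AK}}=\tfrac12\overline{[\mathcal A,\mathcal K]}=-i[H^{(2)},\cdot\,].
$$

By Appendix B, $\mathcal G\equiv\overline{\mathcal{AK}+\mathcal B}$ contains no cubic or quartic term. It is the generator of Eq. (14) plus

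$$
kw\mu\sqrt{\eta\kappa}\,(b\varrho-\varrho b^\dagger)-\tfrac12k^2w^2\varrho.
$$

Call an operator *Schwartz* if it remains trace class after multiplication on both sides by any polynomials in $x,p$. Equivalently, its Weyl characteristic function is a Schwartz function [19]. On that function, the propagator of $\mathcal G$ acts by an affine change of variables and multiplication by a decaying Gaussian. It therefore preserves Schwartz operators, as do $\mathcal A$, $\mathcal B$ and $\mathcal C$.

We now construct Schwartz operators $\varrho_j(t,\tau)$, smooth in both times and periodic in $\tau$, that satisfy

$$
\nu_0\partial_\tau\varrho_j=\mathcal A\varrho_{j-1}+(\mathcal B-\partial_t)\varrho_{j-2}+\mathcal C\varrho_{j-3},\tag{C2}
$$

with $\varrho_j=0$ for $j<0$. Put $\lambda_j(t)=\varrho_j(t,0)$. Integrating in $\tau$ shows, by induction, that $\varrho_j-\lambda_j-\mathcal K\lambda_{j-1}$ depends only on $\lambda_0,\dots,\lambda_{j-2}$.

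Periodicity of $\varrho_{j+2}$ requires the right side of its equation to have zero average. The term containing $\lambda_{j+1}$ drops out because $\overline{\mathcal A}=0$. The condition becomes

$$
\dot\lambda_j=\mathcal G\lambda_j+(\text{a source determined by }\lambda_0,\dots,\lambda_{j-1}).
$$

The source vanishes for $j=0$. We solve these equations successively, with $\lambda_0(0)=|0\rangle\langle0|$ and $\lambda_j(0)=0$ for $j\ge1$. Every step preserves the Schwartz class and is independent of $n$.

The sum $\varrho^{(N)}(t)=\sum_{j=0}^Nn^{-j/2}\varrho_j(t,\nu_0nt)$ has the correct initial value. By Eq. (C2), it satisfies Eq. (C1) up to a residual of trace norm $O(n^{(1-N)/2})$. Duhamel's formula and contractivity then give

$$
\|\varrho(t)-\varrho^{(N)}(t)\|_1=O(n^{(1-N)/2}).\tag{C3}
$$

For $N=2$, this yields $\mathbb Ee^{ikS}={\rm Tr}\,\lambda_0(T)+O(n^{-1/2})$ at each fixed $k$.

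### 2. Error of the estimator

Let $y=\mu\sqrt{\eta\kappa/2}$ and $\chi(\xi,t)={\rm Tr}[e^{i\xi p}\lambda_0(t)]$. The equation $\dot\lambda_0=\mathcal G\lambda_0$ gives

$$
\partial_t\chi+(\gamma\xi-2ykw)\,\partial_\xi\chi=-\Big[i\sqrt2\sigma u\xi+\frac{\kappa(1+2m)}4\xi^2-ykw\xi+\frac{k^2w^2}2\Big]\chi,
$$

with $\chi(\xi,0)=e^{-\xi^2/4}$. We integrate along the characteristic $\xi=kv(t)$, where

$$
\dot v=\gamma v-2yw,\qquad v(T)=0.\tag{C4}
$$

The result is that ${\rm Tr}\,\lambda_0(T)=\chi(0,T)$ is the characteristic function of a normal variable. Its mean is $-\sqrt2\sigma u\int_0^Tv\,dt$, and its variance is

$$
\Sigma^2=\frac{v(0)^2}2+\int_0^T\Big[(w-yv)^2+\frac\kappa2(1+2m-\eta\mu^2)v^2\Big]dt.\tag{C5}
$$

Choose a smooth function $v$ such that

- $0<v\le1$ on $[0,T)$, with $v(0)=1/s$;
- $v=2y^2(T-t)/s$ near $t=T$;
- $\int_0^Tv\,dt\ge(1-1/s)T$.

Then set

$$
w=y\Big(v+\frac1s\Big),\qquad\gamma=2y^2+\frac{\dot v+2y^2/s}{v}.\tag{C6}
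$$

The last numerator vanishes identically near $T$, so $\gamma$ is smooth on $[0,T]$, and Eq. (C4) holds. Wherever $v=1$, we have $\gamma=\mu^2\eta\kappa(1+1/s)$.

Define $\hat u=-S/(\sqrt2\sigma\int_0^Tv\,dt)$. As $n\to\infty$, $\hat u$ converges in distribution to a normal variable of mean $u$. Using $v^2\le v$ in Eq. (C5), its variance satisfies

$$
\frac{\Sigma^2}{2\sigma^2(\int_0^Tv\,dt)^2}\le\frac{(1-\eta)\kappa}{4T}+O(1/s).\tag{C7}
$$

Fix $s$ so that the right side is at most $(1+\varepsilon/2)(1-\eta)\kappa/4T$.

Finally, clip $\hat u$ to $[-R,R]$ and divide by $\sqrt n$ to obtain $\hat\theta$. Clipping cannot increase the error, and it makes the squared error a bounded continuous function of $\hat u$. The characteristic functions converge uniformly in $u$, so Lévy's continuity theorem applies along every convergent sequence $u_n\in[-R,R]$. The second inequality in Eq. (10) therefore holds throughout the window for all large $n$.

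### 3. Photon number

Convergence in trace norm does not by itself exclude rare excursions to very high energy. We exclude them in two steps.

First, let $\Theta=\sup_{t\le T}\langle(a^\dagger a)^2\rangle^{1/2}$, and write $H/U=\frac12a^{\dagger2}a^2+P$. By Eq. (B2), $|\langle P\rangle|$ and $|\langle\mathcal D^\dagger[a]P\rangle|$ are $O(n(\Theta+n))$, while $|\langle\partial_tP\rangle|=O(n^2(\Theta+n))$. The dissipator contributes a nonpositive term for $a^{\dagger2}a^2$. Integrating $d\langle H/U\rangle/dt$ from the vacuum thus gives

$$
\Theta^2-\Theta\le{\rm const}\cdot n^2(\Theta+n),
$$

so $\Theta=O(n^2)$.

Second, fix $0<\zeta<1-\overline{|z|^2}$, and let $\Pi$ project onto $a^\dagger a>n(|z|^2+\zeta)$. In the frame (12), the operator

$$
X=a^\dagger a-n|z|^2=\sqrt n\,H_1+c^\dagger c
$$

exceeds $\zeta n$ on the range of $\Pi$. Taking $k=0$ and $N=9$ in Eq. (C3), we obtain

$$
\langle\Pi\rangle\le(\zeta n)^{-8}\,\|X^8\varrho^{(9)}\|_1+O(n^{-4})=O(n^{-4}).
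$$

The Cauchy–Schwarz inequality now gives

$$
\langle a^\dagger a\rangle\le n(|z|^2+\zeta)+\Theta\langle\Pi\rangle^{1/2}=n(|z|^2+\zeta)+O(1).
$$

The time average of $|z|^2$ over $[0,T]$ tends to $\overline{|z|^2}$. The mean photon number is therefore below $n$ for all large $n$, which completes the proof of Result 2.
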